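\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\EA}{EA}
\DeclareMathOperator{\TA}{TA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stable tameness of plane automorphisms over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative ring and let $\varphi$ be a polynomial automorphism of the affine plane over $R$. Berson, van den Essen and Wright proved that $\varphi$ is stably tame if $R$ is regular, and left open what happens over other rings.

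We solve this problem for every $R$: \textit{$\varphi$ is stably tame if and only if the class of its Jacobian matrix in $K_1(R[X,Y])$ comes from $K_1(R)$.} The same criterion holds in any dimension for automorphisms that are stably tame over all residue fields. It follows that every coordinate of $R[X,Y]$, over any $R$, is a component of a tame automorphism in more variables.

By computing Poisson brackets we show that the obstruction does occur. There is a quadratic plane automorphism over a normal affine surface that is not stably tame, and there is a plane automorphism that is not stably tame over every non-seminormal $\Q$-algebra. Over a reduced complex affine curve, all plane automorphisms are stably tame exactly when the curve is seminormal.

We also answer in the negative, over domains, the questions whether the stable elementary group is normal and whether it is the commutator subgroup of the stable automorphism group.
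\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper is concerned with polynomial automorphisms in two variables whose coefficients lie in a commutative ring $R$. When $R$ is a field, Jung \cite{Jung} and van der Kulk \cite{Kulk} showed that all of them are \textit{tame}, that is, products of linear and elementary automorphisms. Nagata \cite{Nagata} showed that this fails over every domain that is not a field. For $R=k[T]$ his example is not even tame as an automorphism in three variables over $k$. This was proved by Shestakov and Umirbaev \cite{SU} in characteristic zero, and recently by Kuroda \cite{Kuroda} in characteristic $p\geq 7$.

The picture changes if one may add variables. Smith \cite{Smith} observed that Nagata's automorphism is \textit{stably tame}: it becomes tame once it is extended by the identity. Further classes of stably tame automorphisms and coordinates were found by Berson \cite{Berson} and Edo \cite{Edo}. The strongest result of this kind is due to Berson, van den Essen and Wright \cite{BEW}: every automorphism in two variables over a \textit{regular} ring is stably tame.

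Three matters are left open in \cite{BEW}. The first is how far, if at all, regularity can be relaxed. The authors note that the theorem fails over non-reduced rings, where the Jacobian determinant need not be constant, but they knew no counterexample over a domain. The second is whether the stable elementary group $\EA(R)$ is normal in the stable automorphism group $\GA(R)$. The third, which they attribute to Connell \cite{Connell}, is whether $\EA(R)$ is the commutator subgroup of $\GA(R)$.

Our main result settles the first problem. Over an arbitrary commutative ring, a plane automorphism $\varphi$ is stably tame if and only if
\[
J\varphi(0)^{-1}J\varphi \quad\text{is stably a product of elementary matrices}
\]
(Theorem \ref{thm:plane}). We then show that this condition can fail over a domain, and even over a normal one. The simplest example is
\[
\bigl(X+a(aY-bX)^2,\;Y+b(aY-bX)^2\bigr)\qquad\text{over }\ \mathbb{C}[a^3,a^2b,ab^2,b^3].
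\]
Over the same ring the second and third questions have a negative answer. We do not decide those two questions over a field, and we make no claim about stable tameness in three or more variables over a field.

The proof of the criterion builds on \cite{BEW}. Our Lemmas \ref{lem:square}--\ref{lem:clear} are variants of their square-zero argument and of their homomorphism $\Psi_t$. We combine these with the substitution $T\mapsto t^NT$ used by Quillen \cite{Q76} and Suslin \cite{Suslin}, so that they apply to zero divisors. We also carry the Jacobian matrix through the induction as a hypothesis. In this way neither regularity nor any finiteness condition is needed. Non-elementary Jacobian matrices have been used before to detect wildness, notably for free algebras \cite{Umirbaev}. For the counterexamples we use the cocycle of Polyakov and Wiegmann \cite{PW}. It is a matrix form of the detection of $K_1$ of singular rings by differentials, which is known for the cusp from Krusemeyer \cite{Krusemeyer} and for cones from Srinivas \cite{Srinivas} and Gubeladze \cite{Gubeladze}. The point here is that such classes are realized by Jacobian matrices in only two variables.

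Section \ref{sec:notation} contains the definitions and the classical theorems that we quote. In Section \ref{sec:tools} we prepare four lemmas on elementary automorphisms and construct an invariant of products of elementary matrices. The criterion and its consequences are proved in Section \ref{sec:general}. Sections \ref{sec:cone} and \ref{sec:cusp} treat the cone over the twisted cubic and non-seminormal rings. The normality questions are the subject of Section \ref{sec:normal}.

\section{Notation and basic definitions}\label{sec:notation}

\subsection{Automorphisms}

All rings are commutative with $1$. Until Section \ref{sec:cone}, the letters $X$ and $Z$ stand for systems of variables, except in the notation $R[X,Y]$ for the polynomial ring in two variables. We write $\delta_i$ for the $i$-th standard basis vector.

The group of polynomial automorphisms $\varphi=(F_1,\ldots,F_n)$ over $R$ is denoted by $\GA_n(R)$. Its product is $\varphi\psi=\varphi(\psi(X))$. An automorphism $X+f\delta_i$, where $f$ does not involve $X_i$, is called \textit{elementary}. These generate a subgroup $\EA_n(R)$. Together with $\GL_n(R)$ they generate the \textit{tame} group $\TA_n(R)$.

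We identify $\varphi(X)$ with $(\varphi(X),Z)$, and we write $\GA(R)$, $\EA(R)$, $\TA(R)$ for the unions over all $n$. The elements of $\TA(R)$ are the \textit{stably tame} automorphisms. The following facts will be used without comment.
\begin{itemize}
\item Membership in $\EA(R)$ is not affected by renumbering the variables.
\item An element of $\EA(R[X])$, viewed as an automorphism over $R$ that fixes $X$, belongs to $\EA(R)$.
\item The map $\EA_n(R)\to\EA_n(R/I)$ is surjective for every ideal $I$.
\end{itemize}

\begin{definition}
An automorphism $\varphi\in\GA(R)$ is \textit{residually tame} if it is stably tame over the residue field $k(P)$ of every prime ideal $P$ of $R$.
\end{definition}

\begin{theorem}[\cite{Jung,Kulk}]\label{thm:JvdK}
If $k$ is a field, then $\GA_2(k)=\TA_2(k)$. Hence every element of $\GA_2(R)$ is residually tame.
\end{theorem}

\subsection{Matrices}

For a ring $A$, let $\GL(A)$ be the stable general linear group and let $\E(A)$ be its subgroup generated by the elementary matrices $e_{ij}(f)$. By Whitehead's lemma, $\E(A)$ is the commutator subgroup of $\GL(A)$. The quotient is $K_1(A)$, and we write $[M]$ for the class of $M$. The class of a block triangular matrix is the sum of the classes of its diagonal blocks.

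The Steinberg group $\St(A)$ has generators $x_{ij}(f)$, for $i\neq j$ and $f\in A$, and relations
\begin{gather*}
x_{ij}(f)x_{ij}(g)=x_{ij}(f+g),\qquad [x_{ij}(f),x_{jl}(g)]=x_{il}(fg)\quad (i\neq l),\\
[x_{ij}(f),x_{kl}(g)]=1\quad (j\neq k,\ i\neq l).
\end{gather*}
The kernel of the natural map $\St(A)\to\E(A)$ is $K_2(A)$; see \cite{Milnor}.

\begin{theorem}[\cite{BHS} for $i=1$, \cite{Q73} for $i=2$]\label{thm:homotopy}
If $R$ is a regular Noetherian ring and $i\in\{1,2\}$, then $K_i(R)\to K_i(R[X_1,\ldots,X_n])$ is an isomorphism.
\end{theorem}

A ring $R$ is \textit{$K_1$-regular} if $K_1(R)\to K_1(R[X_1,\ldots,X_n])$ is an isomorphism for every $n$. For $M\in\GL(R[X])$, the class $[M]$ comes from $K_1(R)$ if and only if $M(0)^{-1}M\in\E(R[X])$.

We denote the Jacobian matrix of $\varphi$ by $J\varphi$, so that $J(\varphi\psi)=J\varphi(\psi)\cdot J\psi$.

\begin{lemma}\label{lem:necessary}
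Let $\varphi\in\GA_n(R)$. If $\varphi\in\EA(R)$, then $J\varphi\in\E(R[X])$. If $\varphi$ is stably tame, then $J\varphi(0)^{-1}J\varphi\in\E(R[X])$.
\end{lemma}

\begin{proof}
The Jacobian matrix of an elementary automorphism is a product of elementary matrices, and that of a linear automorphism is constant. Apply the chain rule to a factorization of $(\varphi(X),Z)$ and set $Z=0$. In the first case this gives $[J\varphi]=0$. In the second it shows that $[J\varphi]$ comes from $K_1(R)$.
\end{proof}

\section{Main tools}\label{sec:tools}

\subsection{Two commutators}

In this subsection $W$ is a single new variable. The first lemma is the device of Smith \cite{Smith}.

\begin{lemma}\label{lem:smith}
Let $v\in R^n$ and $h\in R[X]$ satisfy $h(X+Wv)=h(X)$. Then $X+hv\in\EA(R)$.
\end{lemma}

\begin{proof}
The automorphisms $\alpha=(X+Wv,W)$ and $\gamma=(X,W+h)$ lie in $\EA_{n+1}(R)$, and $\alpha\gamma\alpha^{-1}\gamma^{-1}=(X+hv,W)$.
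\end{proof}

The second lemma is contained in \cite{BEW}. We include its short proof.

\begin{lemma}\label{lem:square}
Let $a\in R$ with $a^2=0$, and let $\psi=X+aH$ with $H\in R[X]^n$. If $\det J\psi=1$, then $\psi\in\EA(R)$.
\end{lemma}

\begin{proof}
Put $\alpha=(X+aW\delta_i,W)$ and $\gamma=(X,W+H_i)$, and write $H_i'=\partial H_i/\partial X_i$. Since $a^2=0$, we have
\[
\alpha\gamma\alpha^{-1}\gamma^{-1}=\bigl(X+aH_i\delta_i,\;W-aWH_i'+aH_iH_i'\bigr).
\]
Automorphisms congruent to the identity modulo $a$ are composed by adding their deviations from the identity. One more elementary factor therefore removes the term $aH_iH_i'$. Taking the product over all $i$, we obtain
\[
\Bigl(X+aH,\;W-aW\sum_i H_i'\Bigr)\in\EA_{n+1}(R).
\]
Finally, $a\sum_i H_i'=\det J\psi-1=0$.
\end{proof}

\subsection{The difference quotient of an automorphism}

Let $T$ be a variable and let $Z=(Z_1,\ldots,Z_n)$. For $\varphi\in\GA_n(R)$ define $D_T\varphi\in R[T,X,Z]^n$ by
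\[
\varphi(X+TZ)=\varphi(X)+T\cdot D_T\varphi(X,Z).
\]
Then $D_0\varphi=J\varphi(X)Z$, and there is a chain rule
\begin{equation}\label{eq:chain}
D_T(\varphi\psi)(X,Z)=D_T\varphi\bigl(\psi(X),D_T\psi(X,Z)\bigr).
\end{equation}
In particular $Z\mapsto D_T\varphi(X,Z)$ is an automorphism over $R[T,X]$. It is elementary if $\varphi$ is. So by \eqref{eq:chain} it lies in $\EA_n(R[T,X])$ whenever $\varphi\in\EA_n(R)$.

We may substitute any element $a\in R$ for $T$, including a zero divisor. We put
\[
\sigma_a(\varphi)=\bigl(X,D_a\varphi(X,Z)\bigr)\in\GA_{2n}(R).
\]
Adding variables to $\varphi$ only adds variables fixed by $\sigma_a(\varphi)$.

\begin{lemma}\label{lem:transfer}
Let $\psi\in\GA_n(R)$ and $a\in R$. Suppose that $\psi$ modulo $a$ lies in $\EA(R/aR)$. Then $\psi\in\EA(R)$ if and only if $\sigma_a(\psi)\in\EA(R)$.
\end{lemma}

\begin{proof}
After adding variables we can write $\psi=\rho\psi'$, where $\rho\in\EA_n(R)$ and $\psi'=X+aF$ with $F\in R[X]^n$. By \eqref{eq:chain},
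\[
\sigma_a(\psi)=\bigl(X,D_a\rho(\psi'(X),Z)\bigr)\,\sigma_a(\psi'),
\]
and the first factor lies in $\EA_n(R[X])$. Hence it suffices to prove the lemma for $\psi'$.

We have $D_a\psi'=Z+F(X+aZ)-F(X)$. Consider the elements $\eta=(X+aZ,Z)$ and $\omega=(X,Z+F(X))$ of $\EA_{2n}(R)$. With $X'=X+aZ$ we find
\[
\psi'\omega\eta=\bigl(X'+aF(X'),\,Z+F(X')\bigr),\qquad
\eta^{-1}\psi'\omega\eta=\bigl(X,\,Z+F(X')\bigr).
\]
Thus $\sigma_a(\psi')=\omega^{-1}\eta^{-1}\psi'\omega\eta$, and the lemma follows.
\end{proof}

Next we remove the linear part of the difference quotient. Put
\[
\nu_T(\varphi)=J\varphi(X)^{-1}D_T\varphi(X,Z).
\]
This is an automorphism in the variables $Z$ over $R[T,X]$, and it is the identity for $T=0$.

\begin{lemma}\label{lem:clear}
Let $\psi\in\GA_n(R)$ and $t\in R$. Suppose that the image of $\psi$ over $R_t$ lies in $\EA(R_t)$. Then $(X,\nu_{t^N}(\psi))\in\EA(R)$ for some $N\geq 1$.
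\end{lemma}

\begin{proof}
After adding variables we may assume that $\psi$ lies in $\EA_n(R_t)$ over $R_t$. Let $A=R[X]$. We first show that over $A_t[T]$ there is a factorization
\begin{equation}\label{eq:factor}
\nu_T(\psi)=\prod_{j=1}^r\bigl(Z+T\,h_j(T,Z)\,v_j\bigr),
\end{equation}
where $v_j\in A_t^n$, $h_j\in A_t[T,Z]$ and $h_j(T,Z+Wv_j)=h_j(T,Z)$.

Let $e=X+f\delta_i$ be elementary over $R_t$. By Taylor's formula, $D_Te=Je(X)Z+Tg\delta_i$, where $g=g(T,X,Z)$ does not involve $Z_i$. Since $Je\cdot\delta_i=\delta_i$, we get $\nu_T(e)=Z+Tg\delta_i$. Now let $\theta\in\GA_n(R_t)$ and $M=J\theta(X)$. Then \eqref{eq:chain} gives
\[
\nu_T(e\theta)=\bigl(Z+T\,g(T,\theta(X),MZ)\,M^{-1}\delta_i\bigr)\,\nu_T(\theta).
\]
The first factor has the required form, with $v=M^{-1}\delta_i$. So \eqref{eq:factor} follows by induction on the number of elementary factors of $\psi$.

We now clear denominators. Multiply $v_j$ by a power of $t$ and divide $h_j$ by the same power. We can then assume that $v_j$ is the image of a vector in $A^n$, which we also call $v_j$. For $d$ large, each $t^dh_j$ is the image of some $H_j\in A[T,Z]$. The polynomial $H_j(T,Z+Wv_j)-H_j(T,Z)$ vanishes over $A_t$, so a power of $t$ kills it. Increasing $d$, we can assume that it is zero for every $j$. By Lemma \ref{lem:smith},
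\[
\zeta(T)=\prod_{j=1}^r\bigl(Z+T\,H_j(t^dT,Z)\,v_j\bigr)
\]
lies in $\EA(A[T])$.

By \eqref{eq:factor}, the maps $\zeta(T)$ and $\nu_{t^dT}(\psi)$ agree over $A_t$. They also agree over $A$ when $T=0$. So their difference is $TQ$, where $Q\in A[T,Z]^n$ and $t^sQ=0$ for some $s\geq1$. Substituting $T=t^s$, we obtain $\nu_{t^{d+s}}(\psi)=\zeta(t^s)\in\EA(A)$.
\end{proof}

\subsection{Poisson brackets and elementary matrices}\label{sub:bracket}

Let $\partial_1,\partial_2$ be derivations of a ring $B$, and put
\[
\{f,g\}=\partial_1f\cdot\partial_2g-\partial_2f\cdot\partial_1g .
\]
For $M,N\in\GL(B)$ define
\[
c(M,N)=\tr\bigl(M^{-1}(\partial_1M\cdot\partial_2N-\partial_2M\cdot\partial_1N)N^{-1}\bigr).
\]
This is a $B$-linear combination of brackets of entries of $M$ with entries of $N$. To a word $w=(e_1,\ldots,e_r)$ in elementary matrices we attach the element
\begin{equation}\label{eq:word}
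b(w)=\sum_{j=2}^r c(e_1\cdots e_{j-1},e_j)\in B.
\end{equation}
It belongs to the ideal generated by all brackets.

\begin{proposition}\label{prop:beta}
Let $K$ be a field, let $B=K[X_1,\ldots,X_n]$, and assume that $\partial_2(K)=0$. Then $b(w)$ depends only on the product $M=e_1\cdots e_r\in\E(B)$. If we denote it by $\beta(M)$, then
\begin{equation}\label{eq:beta}
\beta(MN)=\beta(M)+\beta(N)+c(M,N).
\end{equation}
\end{proposition}

\begin{proof}
For any derivation $\partial$ we have
\begin{align*}
(MN)^{-1}\partial(MN)&=N^{-1}(M^{-1}\partial M)N+N^{-1}\partial N,\\
\partial(NP)\,(NP)^{-1}&=\partial N\,N^{-1}+N(\partial P\,P^{-1})N^{-1}.
\end{align*}
Since the trace is invariant under conjugation, these identities give
\[
c(M,N)+c(MN,P)=c(N,P)+c(M,NP).
\]
Also $c(I,M)=c(M,I)=0$. Hence $\E(B)\times B$ is a group under the product
\[
(M,f)(N,g)=\bigl(MN,\,f+g+c(M,N)\bigr).
\]

Suppose that $M$ and $N$ are upper unitriangular for the same ordering of the indices. Then $c(M,N)$ is the trace of a strictly triangular matrix, so it is zero. The matrices occurring in any one Steinberg relation are upper unitriangular for a common ordering. Therefore $x_{ij}(f)\mapsto(e_{ij}(f),0)$ defines a homomorphism $\St(B)\to\E(B)\times B$. It sends the element given by a word $w$ to $(e_1\cdots e_r,\,b(w))$.

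By Theorem \ref{thm:homotopy}, every element of $K_2(B)$ is given by a word with entries in $K$. For such a word $b(w)=0$, because $\partial_2(K)=0$. So the homomorphism factors through $\E(B)$, and both assertions follow.
\end{proof}

\begin{lemma}\label{lem:three}
In the situation of Proposition \ref{prop:beta}, for all $p,q,r\in B$ we have
\[
\beta\bigl(e_{21}(p)e_{12}(q)e_{21}(r)\bigr)=\{p,q\}+\{q,r\}-q^2\{p,r\}.
\]
\end{lemma}

\begin{proof}
Directly from the definition, $c(e_{12}(q),e_{21}(r))=\{q,r\}$. Let $N=e_{12}(q)e_{21}(r)$. For any derivation $\partial$,
\[
\partial N\,N^{-1}=\partial q\begin{pmatrix}0&1\\0&0\end{pmatrix}+\partial r\begin{pmatrix}q&-q^2\\1&-q\end{pmatrix}.
\]
The upper right entry is $\partial q-q^2\partial r$. Hence $c(e_{21}(p),N)=\{p,q\}-q^2\{p,r\}$. Now apply \eqref{eq:beta}.
\end{proof}

\section{The case of an arbitrary ring}\label{sec:general}

\subsection{The criterion}

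We begin with a description of the group $\EA(R)$.

\begin{theorem}\label{thm:main}
Let $R$ be any ring and let $\psi\in\GA_n(R)$. Then $\psi\in\EA(R)$ if and only if $\psi$ is residually tame and $J\psi\in\E(R[X])$.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:necessary}. Suppose that they hold and that $\psi\notin\EA(R)$. Note that $\det J\psi=1$.

Consider the set of ideals $I$ such that $\psi$ modulo $I$ does not lie in $\EA(R/I)$. It contains the zero ideal. A congruence $\psi\equiv\rho\pmod I$ with $\rho\in\EA(R)$ involves only finitely many elements of $I$, so the set is closed under unions of chains. By Zorn's lemma it has a maximal element. The hypotheses pass to quotient rings, so we may divide by this ideal. We then have $R\neq0$, and
\begin{equation}\label{eq:minimal}
\psi\text{ modulo }a\text{ lies in }\EA(R/aR)\qquad\text{for every nonzero }a\in R.
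\end{equation}

Assume first that $R$ is not reduced, and choose $a\neq0$ with $a^2=0$. By \eqref{eq:minimal} there is $\rho\in\EA(R)$ such that $\rho^{-1}\psi$ is the identity modulo $a$. Its Jacobian determinant is $1$. Lemma \ref{lem:square} gives $\rho^{-1}\psi\in\EA(R)$, a contradiction.

Now assume that $R$ is reduced, and let $P$ be a minimal prime ideal. Then $k=R_P$ is the residue field of $P$, so $\psi$ lies in $\TA_m(k)$ for some $m$. This group is generated by $\EA_m(k)$ and the matrices $\operatorname{diag}(\lambda,1,\ldots,1)$, which normalize $\EA_m(k)$. Since $\det J\psi=1$, it follows that $\psi$ lies in $\EA_m(k)$. A factorization involves only finitely many coefficients. Hence $\psi$ already lies in $\EA_m(R_t)$ for some $t\notin P$.

By Lemma \ref{lem:clear} there is a power $a=t^N$ with $(X,\nu_a(\psi))\in\EA(R)$. Since $J\psi\in\E(R[X])$, we also have $(X,J\psi(X)Z)\in\EA(R)$. Therefore
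\[
\sigma_a(\psi)=\bigl(X,J\psi(X)Z\bigr)\,\bigl(X,\nu_a(\psi)\bigr)\in\EA(R).
\]
As $a\notin P$, we have $a\neq0$. So \eqref{eq:minimal} and Lemma \ref{lem:transfer} give $\psi\in\EA(R)$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:plane}
Let $R$ be any ring. Let $\varphi\in\GA_2(R)$, or more generally let $\varphi\in\GA_n(R)$ be residually tame. Then $\varphi$ is stably tame if and only if $[J\varphi]$ comes from $K_1(R)$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{lem:necessary}. Conversely, let $L=J\varphi(0)\in\GL_n(R)$. The automorphism $L^{-1}\varphi$ is residually tame (by Theorem \ref{thm:JvdK} if $n=2$), and its Jacobian matrix $L^{-1}J\varphi$ lies in $\E(R[X])$. By Theorem \ref{thm:main} it belongs to $\EA(R)$.
\end{proof}

\subsection{Some consequences}

\begin{corollary}\label{cor:regular}
If $R$ is $K_1$-regular, then every residually tame automorphism over $R$ is stably tame. In particular, every element of $\GA_2(R)$ is stably tame.
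\end{corollary}

For regular Noetherian rings this is the main theorem of \cite{BEW}. The corollary also covers many rings that are not Noetherian. For example, all valuation rings are $K_1$-regular \cite{KM}, and so is the ring of continuous complex functions on a compact Hausdorff space \cite{CT}. Singular curves are discussed in Section \ref{sec:cusp}.

For coordinates there is no obstruction at all. Recall that a \textit{coordinate} of $R[X,Y]$ is a component of an element of $\GA_2(R)$.

\begin{corollary}\label{cor:coordinate}
Let $R$ be any ring and let $\varphi\in\GA_n(R)$ be residually tame. Then
\[
\bigl(\varphi(X),\,J\varphi(X)^{-1}Z\bigr)\in\EA(R).
\]
In particular, every coordinate of $R[X,Y]$ is a component of a tame automorphism in more variables.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:homotopy} for fields, every automorphism $(X,M(X)Z)$ with $M\in\GL(R[X])$ is residually tame. Hence the displayed automorphism is residually tame. Its Jacobian matrix is block triangular with diagonal blocks $J\varphi$ and $(J\varphi)^{-1}$, so its class is zero. Now apply Theorem \ref{thm:main}.
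\end{proof}

The Jacobian class is in fact a complete invariant. Let $G(R)$ be the group of residually tame elements of $\GA(R)$.

\begin{corollary}
The map $\varphi\mapsto[J\varphi]$ induces a bijection from the set of cosets $\EA(R)\varphi$ in $G(R)$ onto $K_1(R[X_1,X_2,\ldots])$.
\end{corollary}

\begin{proof}
The matrix $J(\varphi\psi^{-1})$ is obtained from $J\varphi\cdot(J\psi)^{-1}$ by the invertible substitution $\psi^{-1}$. So Theorem \ref{thm:main} shows that $\varphi\psi^{-1}\in\EA(R)$ if and only if $[J\varphi]=[J\psi]$. The class of a given matrix $M(X)$ is attained by $(X,M(X)Z)$.
\end{proof}

\section{The case of the cone over the twisted cubic}\label{sec:cone}

In this section and the next, $X$ and $Y$ are single variables. Let $k$ be a field of characteristic different from $2$ and $3$, and let
\[
R=k[a^3,a^2b,ab^2,b^3]\subset k[a,b].
\]
This is a normal domain of dimension two. Put $\ell=aY-bX$ and
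\[
\varphi=(X+a\ell^2,\;Y+b\ell^2).
\]
The coefficients of $\varphi$ lie in $R$. Since $\varphi$ preserves $\ell$, it has the inverse $(X-a\ell^2,Y-b\ell^2)$. Thus $\varphi\in\GA_2(R)$.

\begin{theorem}\label{thm:cone}
The automorphism $\varphi$ is not stably tame over $R$.
\end{theorem}

\begin{proof}
Let $K=k(a,b)$. On $K[X,Y]$ we use the derivations
\[
\partial_1=a\frac{\partial}{\partial a}-2b\frac{\partial}{\partial b},\qquad
\partial_2=\frac{\partial}{\partial Y}.
\]
Put $s=b/a$ and $q=2a^2\ell$. Then
\[
J\varphi=I+2\ell\begin{pmatrix}-ab&a^2\\-b^2&ab\end{pmatrix}=e_{21}(s)\,e_{12}(q)\,e_{21}(-s).
\]
We have $\partial_1s=-3s$, $\partial_2s=0$ and $\partial_2q=2a^3$. So Lemma \ref{lem:three} gives
\begin{equation}\label{eq:cone}
\beta(J\varphi)=2\{s,q\}=-12\,a^2b.
\end{equation}

Both derivations preserve $R[X,Y]$. The derivation $\partial_1$ kills $X$, $Y$ and $a^2b$, and it multiplies each of $a^3$, $ab^2$, $b^3$ by a constant. Hence the bracket of any two elements of $R[X,Y]$ lies in the ideal
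\[
\mathfrak a=(a^3,ab^2,b^3)\,R[X,Y].
\]

Suppose that $\varphi$ is stably tame. Since $J\varphi(0)=I$, Lemma \ref{lem:necessary} shows that $J\varphi$ is the product of a word $w$ in elementary matrices over $R[X,Y]$. By Proposition \ref{prop:beta} and \eqref{eq:word}, we get $\beta(J\varphi)\in\mathfrak a$. But the part of $\mathfrak a$ of degree $3$ in $a,b$ is spanned over $k[X,Y]$ by $a^3$, $ab^2$ and $b^3$. This contradicts \eqref{eq:cone}.
\end{proof}

So in the theorem of \cite{BEW} regularity cannot be weakened to normality, even for quadratic automorphisms.

\section{The case of a non-seminormal ring}\label{sec:cusp}

Following Swan \cite{Swan}, we call $R$ \textit{seminormal} if it is reduced and, whenever $u,v\in R$ satisfy $u^3=v^2$, there is $z\in R$ with $z^2=u$ and $z^3=v$. In this section we take $\partial_1=\partial/\partial X$ and $\partial_2=\partial/\partial Y$, so that $\{f,g\}$ is the usual Poisson bracket. With this choice, formula \eqref{eq:word} commutes with every change of the coefficient ring.

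\subsection{An automorphism over the cusp}

Let $\eps$ be a variable and let
\[
C=\Q[\eps^2,\eps^3]=\Q+\eps^2\Q[\eps].
\]
In the following example, the cancellation of a first order term by powers of linear forms is the method of van den Essen, Maubach and V\'en\'ereau \cite{EMV}.

\begin{example}\label{ex:cusp}
Put $h=Y+X^2$ and
\[
\varphi_0=(X,Y-X^2)\,(X+\eps Y^2,Y)\,(X,Y+X^2).
\]
Modulo $\eps^2$ we have $\varphi_0\equiv(X+\eps\,\partial_2H,\;Y-\eps\,\partial_1H)$, where $H=h^3/3$.

By Vandermonde's determinant, the powers $(Y-sX)^m$ with $s\in\Q$ span the forms of degree $m$. So we can write
\[
-H=\sum_{i=1}^N c_i\ell_i^{m_i},\qquad \ell_i=Y-s_iX,\quad c_i,s_i\in\Q,\quad 3\leq m_i\leq 6.
\]
Put
\[
\varphi_i=\bigl(X+\eps c_im_i\ell_i^{m_i-1},\;Y+\eps s_ic_im_i\ell_i^{m_i-1}\bigr),\qquad
\varphi=\varphi_N\cdots\varphi_1\varphi_0 .
\]
For $i\geq1$ the map $\varphi_i$ preserves $\ell_i$, so it is an automorphism over $\Q[\eps]$. In the product $\varphi$ the terms of first order in $\eps$ cancel. Hence $\varphi$ and $\varphi^{-1}$ are congruent to the identity modulo $\eps^2$, and so $\varphi\in\GA_2(C)$. Each of $\varphi_0,\ldots,\varphi_N$ fixes the origin and has the identity as its linear part. Thus $J\varphi(0)=I$.
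\end{example}

\begin{lemma}\label{lem:cusp}
For $\varphi$ as in Example \ref{ex:cusp}, the matrix $J\varphi$ is the product of a word $w_0$ in elementary matrices over $\Q[\eps][X,Y]$, and
\[
b(w_0)=-8\eps+Q\qquad\text{with }Q\in C[X,Y].
\]
\end{lemma}

\begin{proof}
By the chain rule, $J\varphi=M_N\cdots M_1M_0$, where
\begin{align*}
M_0&=e_{21}(-2X-2\eps h^2)\,e_{12}(2\eps h)\,e_{21}(2X),\\
M_i&=e_{21}(s_i)\,e_{12}(\eps q_i)\,e_{21}(-s_i)\qquad(i\geq1)
\end{align*}
for some $q_i\in\Q[\eps][X,Y]$. This defines the word $w_0$. We compute $b(w_0)=\beta(J\varphi)$ over the field $\Q(\eps)$.

Every $M_i$, including $M_0$, is congruent to $I$ modulo $\eps$. So when \eqref{eq:beta} is applied to the product $M_N\cdots M_0$, all the terms $c(\cdot,\cdot)$ are divisible by $\eps^2$. For $i\geq1$, Lemma \ref{lem:three} gives $\beta(M_i)=0$, because $s_i$ is a constant. The same lemma gives
\[
\beta(M_0)\equiv\{-2X,2\eps h\}+\{2\eps h,2X\}=8\eps\{h,X\}=-8\eps\pmod{\eps^2}.
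\]
Hence $b(w_0)+8\eps$ lies in $\eps^2\Q[\eps][X,Y]\subset C[X,Y]$.
\end{proof}

\subsection{Seminormality is necessary}

\begin{theorem}\label{thm:seminormal}
Let $R$ be a $\Q$-algebra. If every element of $\GA_2(R)$ is stably tame, then $R$ is seminormal.
\end{theorem}

\begin{proof}
If $a\neq0$ and $a^2=0$, then the automorphism $(X+aX^2,Y)$ has the non-constant Jacobian determinant $1+2aX$. By Lemma \ref{lem:necessary} it is not stably tame. So $R$ is reduced.

Let $u,v\in R$ satisfy $u^3=v^2$. There is a homomorphism $C\to R$ with $\eps^2\mapsto u$ and $\eps^3\mapsto v$. Let $\varphi_R$ and $Q_R$ be the images of $\varphi$ and $Q$ from Lemma \ref{lem:cusp}. By assumption $\varphi_R$ is stably tame. By Lemma \ref{lem:necessary}, $J\varphi_R$ is the product of a word $w$ in elementary matrices over $R[X,Y]$. Let $z\in R$ be the constant term of $(Q_R-b(w))/8$.

Let $P$ be a prime ideal of $R$. In the field $k(P)$ there is an element $\eps_P$ with $\eps_P^2=u$ and $\eps_P^3=v$: take $v/u$ if $u\notin P$, and $0$ otherwise. So the map $C\to k(P)$ extends to $\Q[\eps]$ by $\eps\mapsto\eps_P$. Over $k(P)[X,Y]$ the words $w$ and $w_0$ have the same product. Proposition \ref{prop:beta} and Lemma \ref{lem:cusp} give
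\[
b(w)=-8\eps_P+Q_R\qquad\text{in }k(P)[X,Y].
\]
Hence the image of $z$ in $k(P)$ is $\eps_P$. Thus $z^2-u$ and $z^3-v$ lie in every prime ideal of $R$. As $R$ is reduced, both are zero.
\end{proof}

Taking $R=C$ in this proof, we see that the automorphism of Example \ref{ex:cusp} is not stably tame. By Theorem \ref{thm:cone}, the converse of Theorem \ref{thm:seminormal} is false for surfaces. For curves it is true.

\begin{corollary}
Let $R$ be the coordinate ring of a reduced affine curve over an algebraically closed field of characteristic zero. Then every element of $\GA_2(R)$ is stably tame if and only if $R$ is seminormal.
\end{corollary}

\begin{proof}
Vorst \cite{Vorst} proved that such a ring is $K_1$-regular if it is seminormal. So the assertion follows from Corollary \ref{cor:regular} and Theorem \ref{thm:seminormal}.
\end{proof}

For instance, all plane automorphisms are stably tame over the nodal cubic, but not over the cuspidal cubic.

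\section{Normality of the stable elementary group}\label{sec:normal}

Here $X$, $X'$ and $Z$ are again systems of variables.

\begin{theorem}\label{thm:normal}
Let $R$ be a ring.
\begin{enumerate}
\item If $R$ is not $K_1$-regular, then there are $\varphi\in\GA(R)$ and $e\in\EA(R)$ whose commutator is not stably tame. In that case neither $\EA(R)$ nor $\TA(R)$ is normal in $\GA(R)$, and $\EA(R)\neq[\GA(R),\GA(R)]$.
\item If $R$ is $K_1$-regular and $\EA(k(P))$ is normal in $\GA(k(P))$ for every prime ideal $P$, then $\EA(R)$ is normal in $\GA(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $M\in\GL(R[X])$ with $M(0)=I$ and $M\notin\E(R[X])$. Put
\[
\varphi=\bigl(X,X',M(X)Z\bigr),\qquad e=(X+X',X',Z).
\]
Then
\[
\varphi^{-1}e^{-1}\varphi e=\bigl(X,\,X',\,M(X)^{-1}M(X+X')Z\bigr).
\]
If this automorphism were stably tame, Lemma \ref{lem:necessary} would show that the class of $M(X)^{-1}M(X+X')$ is zero. Setting $X=0$ and $Z=0$, we would get $M(X')\in\E(R[X'])$, contrary to the choice of $M$.

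(2) Let $\varphi\in\GA(R)$ and $e\in\EA(R)$. By assumption $\varphi e\varphi^{-1}$ is residually tame. The class $[J\varphi]$ comes from $K_1(R)$, so no substitution of the variables changes it. The chain rule now gives $[J(\varphi e\varphi^{-1})]=[J\varphi]-[J\varphi]=0$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
For $R=\mathbb{C}[a^3,a^2b,ab^2,b^3]$, and for every non-seminormal $\Q$-algebra $R$, the group $\EA(R)$ is not normal in $\GA(R)$ and differs from its commutator subgroup.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:regular} and Theorems \ref{thm:cone} and \ref{thm:seminormal}, these rings are not $K_1$-regular.
\end{proof}

Thus the questions of \cite{BEW} and \cite{Connell}, posed for general coefficient rings, have a negative answer already for normal affine domains. By Theorem \ref{thm:normal}(2), a failure of normality over a $K_1$-regular ring would force a failure over a field.

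\end{document}
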